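\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\fGr}[1][r]{f_{G,#1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Approximating Fixation Probabilities\\ with a Single Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In the generalized Moran process, mutants of fitness $r>0$
compete with non-mutants of fitness~1 for the vertices of a connected,
undirected graph, until the mutants hold every vertex (fixation) or none
(extinction). D\'iaz, Goldberg, Mertzios, Richerby, Serna and Spirakis
proved that this takes polynomially many steps with high probability.
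They deduced fully polynomial randomized approximation schemes (FPRAS)
for the probabilities of fixation ($r\geq1$) and extinction ($r>0$). We
give a simpler, self-contained proof. It rests on one inequality, which
bounds the expected duration of the process by a polynomial times the
probability that the fitter type wins. This shows at once that the
duration is not large and that the probability is not small. The proof
uses no coupling, quotes no martingale theory and needs no separate
argument for $r=1$. It recovers the original bounds on time and
probability, including their constants.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

The Moran process~\cite{Moran}, in the form given to it by Lieberman,
Hauert and Nowak~\cite{LHN}, describes how a mutation spreads through a
structured population. Each vertex of an $n$-vertex graph $G$ holds
either a mutant, of fitness $r>0$, or a non-mutant, of fitness~1. In one
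step, a vertex is selected with probability proportional to fitness and
copies its type onto a uniformly random neighbour. The process is
\emph{absorbed} when only one type remains. This is called
\emph{fixation} if the survivors are the mutants and \emph{extinction}
otherwise. The \emph{fixation probability} $\fGr$ refers to the process
started from one mutant at a uniformly random vertex.

D\'iaz et al.~\cite{DGMRSS} proved that, on connected undirected graphs,
the expected absorption time from this start is $\bigO(n^3)$,
$\bigO(n^6)$ or $\bigO(n^4)$, according as $r<1$, $r=1$ or $r>1$. From
this they obtained an FPRAS for $\fGr$ when $r\geq1$ and an FPRAS for
$1-\fGr$ for all $r>0$. Such algorithms need an upper bound on the time
and a lower bound on the probability being estimated, and these are
proved separately in~\cite{DGMRSS}. For the time, a drift theorem is
applied to two auxiliary chains, one for $r<1$ and one for $r>1$. The
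case $r=1$ uses optional stopping, with a further argument to show that
the expected time is finite. For the probabilities, a colouring argument
gives $\fGr[1]=1/n$, a quoted monotonicity theorem extends this to
$\fGr\geq1/n$ for $r\geq1$ (see~\cite{DGRS} for a proof by coupling), and
an optimization problem is solved to bound $1-\fGr$.

Later work has mainly sought sharper results.
Giakkoupis~\cite{Giakkoupis} gave further lower bounds on fixation
probabilities for $r>1$. Chatterjee, Ibsen-Jensen and Nowak~\cite{CIN}
obtained faster algorithms by skipping the steps that change nothing, and
bounded the number of remaining steps independently of $r>1$. Goldberg,
Lapinskas and Richerby~\cite{GLR} proved that the expected absorption
time is $o(n^{3+\epsilon})$ for fixed $r\neq1$ and gave a still faster
FPRAS. Brewster, Nowak and Tkadlec~\cite{BNT} obtained bounds valid for
all $r\geq1$ by coupling with the neutral process. The treatment closest
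to ours is that of Brewster, Huang, Mitzenmacher and Nowak~\cite{BHMN},
for a mixture of two update rules. They use one general theorem for the
time under positive drift and another for the probability under
non-negative drift. For $r=1$, they use a quadratic potential, optional
stopping and a separate proof of finiteness.

We show that these divisions are unnecessary. For every $r\geq1$, the
absorption time $\tau$ from a single mutant satisfies
\begin{equation}
\label{eq:sandwich}
    1\ \leq\ \expect[\tau]\ \leq\ n^6\fGr\ \leq\ n^6.
\end{equation}
The outer inequalities are trivial, so the middle one bounds both the
time and the probability. It comes from a calculation on a single edge
and a telescoping sum. The case $r<1$ follows by exchanging the two
types, and the extinction probability is bounded by looking at the first
step alone. We prove the middle inequality in a slightly more general
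form (Theorem~\ref{thm:main}), which also yields the precise bounds
of~\cite{DGMRSS}. We do not attempt to match the running times
of~\cite{CIN,GLR}.

The tools themselves are not new. The potential $\phi$ defined below, and
its expected change in one step, are from~\cite{DGMRSS}. Its square is
implicit in their treatment of $r=1$, which adapts an argument of Luby,
Randall and Sinclair~\cite{LRS}. Telescoping is the usual proof of the
additive drift theorem~\cite{HY}, and writing a fixation probability as
an initial value plus accumulated drift is standard in the theory of weak
selection~\cite{ALCFMYN,MA}. The simplification comes from using the
square for every $r\geq1$ and keeping the time and the fixation
probability together in the same sum. Beyond this, we need only the
inequalities of Markov and Chebyshev.

\paragraph{Notation.}
Throughout, $G=(V,E)$ is a simple, connected, undirected graph with
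$n\geq2$ vertices. We write $X_i$ for the set of mutants after $i$ steps
and $\tau=\min\,\{i: X_i\in\{\emptyset,V\}\}$. A subscript $S$ on $\prob$
or $\expect$ means that $X_0=S$. The probability of fixation from $S$ is
$\fGr(S)$, so $\fGr=\frac1n\sum_{x\in V}\fGr(\{x\})$. The total fitness
and the potential of a state $S$ are
\begin{equation*}
    W(S)=r|S|+|V\setminus S|
    \qquad\text{and}\qquad
    \phi(S)=\sum_{x\in S}\frac{1}{\deg x}\leq |S|\,.
\end{equation*}
Dividing all fitnesses by $r$ changes no transition probability.
Therefore $(V\setminus X_i)_{i\geq0}$ is a Moran process with mutant
fitness $1/r$, which we call the \emph{complementary process}. It has the
same absorption time, with fixation and extinction interchanged.

Given $G$ and a rational $r$, the problems \textsc{Moran fixation} and
\textsc{Moran extinction} ask for $\fGr$ and $1-\fGr$, respectively. An
FPRAS takes, in addition, a tolerance $\epsilon\in(0,1)$. It must answer
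within a factor $1\pm\epsilon$ with probability at least $\frac34$, in
time polynomial in $1/\epsilon$ and the length of the input.

\paragraph{Organization of the paper.}
Section~\ref{sec:Absorb} proves the inequality and deduces the bounds on
the absorption time. Section~\ref{sec:Pfix} gives the bounds on the
fixation probability and Section~\ref{sec:FPRAS} gives the algorithms.

\section{Bounding the absorption time}
\label{sec:Absorb}

For $r\geq1$, put
\begin{equation*}
    c_1=\Big(1-\frac1r\Big)\frac{1}{n^3}
    \qquad\text{and}\qquad
    c_2=\frac{1}{n^4}\,.
\end{equation*}
We treat $\phi$ and $\phi^2$ together. The square alone suffices for
polynomial bounds, and $\phi$ is included to obtain the sharper ones.

\begin{lemma}
\label{lemma:step}
    Let $r\geq1$ and $k\in\{1,2\}$. For every state
    $S\notin\{\emptyset,V\}$,
    \begin{equation*}
        \expect[\phi(X_{i+1})^k-\phi(X_i)^k\mid X_i=S]\geq c_k\,.
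    \end{equation*}
\end{lemma}
\begin{proof}
    The state changes only by reproduction along an edge $xy$ with
    $x\in S$ and $y\notin S$. Fix such an edge and write $s=\phi(S)$,
    $\alpha=1/\deg x$ and $\beta=1/\deg y$. With probability
    $r\alpha/W(S)$, $x$ reproduces onto $y$ and the potential becomes
    $s+\beta$. With probability $\beta/W(S)$, $y$ reproduces onto $x$ and
    it becomes $s-\alpha$. So the edge contributes
    \begin{multline*}
        \frac{r\alpha\big((s+\beta)^k-s^k\big)
              +\beta\big((s-\alpha)^k-s^k\big)}{W(S)}\\
        =\frac{\alpha\beta}{W(S)}\cdot
        \begin{cases}
            \ r-1                    &\text{if }k=1\\
            \ 2(r-1)s+r\beta+\alpha  &\text{if }k=2
        \end{cases}
    \end{multline*}
    to the expectation. Since $\alpha,\beta\geq1/n$ and $W(S)\leq rn$, the
    first factor is at least $1/(rn^3)$. The second is $r-1$ if $k=1$ and
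    at least $r/n$ if $k=2$. Thus each such edge contributes at least
    $c_k\geq0$, and there is at least one because $G$ is connected.
\end{proof}

Summing over time gives the inequality.

\begin{theorem}
\label{thm:main}
    Let $r\geq1$ and $S\subseteq V$. Then $\expect_S[\tau]$ is finite
    and, for $k\in\{1,2\}$,
    \begin{equation}
    \label{eq:main}
        \phi(S)^k+c_k\,\expect_S[\tau]\ \leq\ \fGr(S)\,\phi(V)^k.
    \end{equation}
\end{theorem}
\begin{proof}
    The state does not change after absorption so, by
    Lemma~\ref{lemma:step},
    $\expect_S[\phi(X_{i+1})^k-\phi(X_i)^k]\geq c_k\,\prob_S[\tau>i]$.
    Summing over $0\leq i<t$ gives the first inequality in
    \begin{equation*}
        \phi(S)^k+c_k\sum_{i=0}^{t-1}\prob_S[\tau>i]
        \ \leq\ \expect_S[\phi(X_t)^k]
        \ \leq\ \big(\fGr(S)+\prob_S[\tau>t]\big)\,\phi(V)^k.
    \end{equation*}
    The second holds because $X_t$ is empty unless fixation has occurred
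    or $\tau>t$. The right-hand side is bounded and $c_2>0$, so the
    series $\sum_{i\geq0}\prob_S[\tau>i]=\expect_S[\tau]$ converges. In
    particular, $\prob_S[\tau>t]\to0$, and letting $t\to\infty$
    gives~\eqref{eq:main}.
\end{proof}

Taking $k=2$, using $\phi(V)\leq n$ and averaging over the initial mutant
gives~\eqref{eq:sandwich}. The three cases of the next corollary are
Theorems~7, 11 and~9 of~\cite{DGMRSS}.

\begin{corollary}
\label{cor:time}
    For every $r>0$ and $S\subseteq V$, we have
    $\expect_S[\tau]\leq n^6$ and
    \begin{equation*}
        \expect_S[\tau]\leq
        \begin{cases}
            \ \frac{1}{1-r}\,n^3\phi(S)
                &\text{if }r<1\\[1mm]
            \ n^4\big(\phi(V)^2-\phi(S)^2\big)
                &\text{if }r=1\\[1mm]
            \ \frac{r}{r-1}\,n^3\big(\phi(V)-\phi(S)\big)
                &\text{if }r>1.
        \end{cases}
    \end{equation*}
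\end{corollary}
\begin{proof}
    Use $\fGr(S)\leq1$ in~\eqref{eq:main}. Taking $k=2$ gives the middle
    bound, and hence the bound $n^6$, for all $r\geq1$. Taking $k=1$
    gives the last bound. For $r<1$, apply these to the complementary
    process, noting that $\phi(V)-\phi(V\setminus S)=\phi(S)$.
\end{proof}

A single mutant has potential at most~1 so, from a uniformly random
mutant, $\expect[\tau]$ is at most $\frac{1}{1-r}n^3$, $n^4\phi(V)^2$ or
$\frac{r}{r-1}n^3\phi(V)$ in the three cases. If $B$ is any of these
bounds, Markov's inequality shows that the process is absorbed within
$B/\epsilon$ steps with probability at least $1-\epsilon$. These are the
high-probability statements of~\cite{DGMRSS}.

\section{Bounding the fixation probability}
\label{sec:Pfix}

We now read~\eqref{eq:main} as a lower bound on its right-hand side.

\begin{corollary}
\label{cor:fix}
    If $r\geq1$, then $\fGr(S)\geq\phi(S)/\phi(V)$ for all $S\subseteq V$
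    and $\fGr\geq1/n$. If $r\leq1$, both inequalities are reversed.
\end{corollary}
\begin{proof}
    For $r\geq1$, take $k=1$ in~\eqref{eq:main} and discard
    $c_1\expect_S[\tau]\geq0$. For $r\leq1$, the same bound for the
    complementary process reads $1-\fGr(S)\geq1-\phi(S)/\phi(V)$.
    Finally, the average of $\phi(\{x\})/\phi(V)$ over $x\in V$ is $1/n$.
\end{proof}

In particular, we recover the known formulas
$\fGr[1](S)=\phi(S)/\phi(V)$~\cite{BHRS} and $\fGr[1]=1/n$. Substituting
the latter into~\eqref{eq:sandwich} gives $\expect[\tau]\leq n^5$ for a
uniformly random neutral mutant, a factor of $n$ below the bound
of~\cite{DGMRSS}.

For extinction, \cite{DGMRSS} considers the first change of state. It is
easier to consider the first step, and the result is slightly stronger.

\begin{lemma}
\label{lemma:ext}
    For every $r>0$, we have $1-\fGr\geq\frac{1}{n-1+r}$.
\end{lemma}
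\begin{proof}
    Extinction occurs in the first step if the mutant starts at some $x$
    and a neighbour $y$ reproduces onto it. The probability of this is
    \begin{equation*}
        \sum_{y\in V}\ \sum_{x:\,xy\in E}
            \frac1n\cdot\frac{1}{n-1+r}\cdot\frac{1}{\deg y}
        =\frac{1}{n-1+r}\,.\qedhere
    \end{equation*}
\end{proof}

\section{Approximation algorithms}
\label{sec:FPRAS}

Both problems are solved by the same simulation. As in~\cite{DGMRSS},
the running time for \textsc{Moran extinction} is polynomial in the value
of $r$, so we take $r$ to be given in unary for that problem. For
\textsc{Moran fixation}, it may be given in binary.

The process can be simulated exactly using fair random bits. If $r=a/b$,
give the two types integer weights $a$ and $b$. A step then needs two
uniformly random integers, and each can be drawn by rejection sampling
with at most two attempts on average. So there is an explicit bound $C$,
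polynomial in the length of the input, on the expected cost of a step
from any state. We charge the cost of setting up a run to its first step.

\begin{theorem}
\label{thm:fpras}
    \textsc{Moran fixation} has an FPRAS for $r\geq1$ and
    \textsc{Moran extinction} has an FPRAS for all $r>0$.
\end{theorem}
\begin{proof}
    Let $q$ be the probability to be estimated. Put $m=n$ for fixation
    and $m=n+r$ for extinction, so that $q\geq1/m$ by
    Corollary~\ref{cor:fix} or Lemma~\ref{lemma:ext}. Run the process to
    absorption $N=\lceil8m\epsilon^{-2}\rceil$ times independently, each
    time from a uniformly random mutant, and return the proportion $p$ of
    runs with the required outcome. Give up if the total cost of the runs
    exceeds $8Nn^6C$. This cut-off makes the running time polynomial.

    Consider the same runs without the cut-off. By
    Corollary~\ref{cor:time}, their expected total cost is at most
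    $Nn^6C$ so, by Markov's inequality, the cut-off is exceeded with
    probability at most $\frac18$. Also, $p$ has mean $q$ and variance at
    most $q/N$ so, by Chebyshev's inequality,
    \begin{equation*}
        \prob\big[\,|p-q|>\epsilon q\,\big]
        \leq\frac{1}{\epsilon^2qN}\leq\frac18\,.
    \end{equation*}
    With probability at least $\frac34$, neither event occurs, and then
    the algorithm returns $p$ with
    $(1-\epsilon)q\leq p\leq(1+\epsilon)q$.
\end{proof}

If steps have unit cost, as in~\cite{DGMRSS}, the fixation algorithm
takes time $\bigO(n^7\epsilon^{-2})$ uniformly in $r\geq1$, compared with
$\bigO(\frac{r}{r-1}n^8\epsilon^{-4})$ there for $r>1$. For fixed $r>1$,
replacing $n^6$ in the cut-off by the bound $\frac{r}{r-1}n^4$ from
Corollary~\ref{cor:time} reduces this to $\bigO(n^5\epsilon^{-2})$.

Theorem~\ref{thm:main} gives a lower bound on the chances of the fitter
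type only. It therefore does not address the question, raised
in~\cite{DGMRSS}, of an FPRAS for \textsc{Moran fixation} when $r<1$.

\end{document}
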